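\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Sz}{\mathcal{S}^{G}_{\mathrm{hard}}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Ein}{Ein}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Random normal matrices: a short proof of the\\ kernel asymptotics near a hard wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

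\begin{abstract}
Ameur, Charlier and Cronvall determined the large $n$ behaviour of the correlation kernel of the Mittag-Leffler ensemble near an annular hard wall, in five regimes. We give a short proof of all five theorems. They follow from one formula for the norms of the monomials, valid for all degrees at once, which comes from Taylor's formula and has a summable remainder.

The argument also gives better error terms. In the main expansion, at distance $\bigO(1/n)$ from the wall, the error $\bigO(n^{2/5})$ becomes an explicit multiple of $\log n$ plus $\bigO(1)$. At distance of order $1/\sqrt n$, long-range correlations decay faster than any power of $n$, as those authors conjectured.
\end{abstract}

\section{Introduction: correlations in the pushed phase}\label{sec:intro}

The eigenvalues of a random normal matrix of size $n$ form a determinantal Coulomb gas in the plane. If a region inside the droplet is forbidden, a positive fraction of the particles piles up along its boundary. The density is then of order $n^2$ within distance $\bigO(1/n)$ of this wall (the hard edge regime), and it relaxes to its bulk value over distances of order $1/\sqrt n$ (the semi-hard edge regime, introduced in \cite{ACCL1}).

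\medskip The leading term of the correlation kernel at a hard edge is by now well understood. It occurs for truncated unitary matrices \cite{ZS}. Seo \cite{Seo} proved that it is universal for radial potentials, and Cronvall and Wennman \cite{CW} removed the symmetry assumption. For Mittag-Leffler potentials and an annular wall, Ameur, Charlier and Cronvall \cite{ACC} went much further. Their main theorem expands the kernel at the hard edge in terms of orders $n^2$, $n\log n$, $n$ and $\sqrt n$, with a theta function in the third term. Four companion theorems treat the semi-hard edge and pairs of distant points. The latter are counterparts of the soft edge results in \cite{AC,ACCgap}.

\medskip We know of no proof of these theorems other than the original one. It divides the degrees of the monomials into eleven ranges, in the tradition of the work on hole probabilities \cite{F,Ch}, and expands the norms in each range by means of Temme's uniform asymptotics for the incomplete gamma function. For the main theorem, two adjacent ranges are separated by a cutoff $M=n^{1/10}$. They are summed with two Riemann sum lemmas from \cite{Ch}, and the terms depending on $M$ are then seen to cancel. The constants are simplified with integral identities from \cite{ACCL1}. The later works \cite{AFLS,Noda} allow general radial potentials, but concern partition functions.

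\medskip Our starting point is that the contribution of the inner disc to a squared norm is, up to an explicit factor,
\[
Z(y,\eps)=\int_0^\infty \exp\Big(-ys-\frac{e^{-\eps s}-1+\eps s}{\eps^2}\Big)\,ds,
\]
where $\eps\asymp n^{-1/2}$ and $y$ is an \emph{affine} function of the degree. We apply Taylor's formula in $\eps$ to the reciprocal $1/Z$. The remainder turns out to be integrable in $y$, so the same approximation serves for bounded $y$ and for $y\asymp\sqrt n$. There is no cutoff $M$ and nothing to match. Since the values of $y$ are equally spaced, the midpoint rule or Poisson's formula evaluates the sums. The outer part of the droplet only adds a geometrically convergent series. Apart from calculus, we use just the three classical formulas recalled in Appendix \ref{app}.

\medskip Several ingredients are not new. Expansions of the incomplete gamma function with coefficients built from polynomials and $\erfc$ are known, see \cite{Paris,NO}. What we need is a bound on the remainder for the reciprocal, and we prove it directly. The subtraction of a step function at the critical degree is taken from \cite{ACC}, and the identification of the resulting series with a theta function goes back to \cite{Ch}. Summation by parts for distant points is used in \cite{AC,ACC}.

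\section{Description of the model}

Fix $b>0$, $\alpha>-1$ and $0<r_1<r_2<b^{-\frac1{2b}}$. The wall is $G=\{r_1<|z|<r_2\}$, and the potential is
\[
Q(z)=|z|^{2b}-\frac{2\alpha}{n}\log|z|\quad (z\notin G),\qquad Q(z)=+\infty\quad(z\in G).
\]
The $n$-point process with density proportional to $\prod_{j<\ell}|z_j-z_\ell|^2\prod_j e^{-nQ(z_j)}$ is determinantal, with correlation kernel
\begin{equation}\label{Kn}
K_n(z,w)=e^{-\frac n2(Q(z)+Q(w))}\sum_{j=1}^n\frac{(z\bar w)^{j-1}}{h_j},\qquad h_j=\int_\C|z|^{2j-2}e^{-nQ(z)}\frac{d^2z}{\pi}.
\end{equation}
Put $\rho=r_2/r_1$ and, as in \cite{ACC},
\[
\sigma_\star=\frac{r_2^{2b}-r_1^{2b}}{2\log\rho},\qquad \sigma_1=\sigma_\star-br_1^{2b},\qquad \sigma_2=br_2^{2b}-\sigma_\star .
\]
By the mean value theorem, $br_1^{2b}<\sigma_\star<br_2^{2b}<1$. The positive numbers $\sigma_1,\sigma_2$ are the masses that the equilibrium measure places on the two circles of $\partial G$, see \cite{ACCL2}. The critical index, its integer part and its fractional part are
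\[
j_\star=n\sigma_\star-\alpha,\qquad J=\lfloor j_\star\rfloor,\qquad x=j_\star-J .
\]
Throughout, $\theta_1=\arg z$ and $\theta_2=\arg w$ are fixed, and $p=e^{i(\theta_1-\theta_2)}$. We take $n$ large. Implied constants may depend on all fixed parameters, but not on $n$ or $j$. We write $\chi$ for indicator functions and $y_+=\max\{y,0\}$.

\section{Main results}

We begin with the hard edge expansion. It involves the Jacobi theta function and two entire functions,
\[
\theta(v;\tau)=\sum_{\ell\in\Z}e^{2\pi i\ell v+\pi i\ell^2\tau},\qquad \Lambda(t)=\int_0^1ve^{-tv}dv,\qquad \Ein(t)=\int_0^t\frac{1-e^{-v}}{v}dv .
\]
With $\erfc v=\frac2{\sqrt\pi}\int_v^\infty e^{-s^2}ds$, we also define
\begin{equation}\label{HI}
H(v)=\frac{e^{-v^2}}{\sqrt\pi\,\erfc v},\qquad \mathcal I=\int_\R\Big\{vH(v)-\chi_{\{v>0\}}\big(v^2+\tfrac12\big)\Big\}dv .
\end{equation}

\begin{theorem}[Hard edge, nearby points]\label{thm:hard}
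Fix $t_1,t_2\ge0$, let $p=1$, and let
\begin{equation}\label{zw hard}
z=r_1\Big(1-\frac{t_1}{\sigma_1n}\Big)e^{i\theta_1},\qquad w=r_1\Big(1-\frac{t_2}{\sigma_1n}\Big)e^{i\theta_2}.
\end{equation}
As $n\to\infty$,
\[
K_n(z,w)=C_1n^2+C_2\,n\log n+\Big(C_3+\frac{\sigma_1}{r_1^2}e^{-t}\mathcal F_n\Big)n+C_4\sqrt n+C_5\log n+\bigO(1),
\]
where $t=t_1+t_2$ and
\[
\mathcal F_n=\frac{1}{2\log\rho}\bigg\{(\log\theta)'\Big(j_\star+\frac12+\frac{\log(\sigma_2/\sigma_1)}{2\log\rho};\frac{\pi i}{\log\rho}\Big)+\log\frac{\sigma_2}{\sigma_1}\bigg\}.
\]
In terms of $\nu=br_1^{2b}t/\sigma_1$ and $\kappa=t/\sigma_1-b^2r_1^{2b}(t_1^2+t_2^2)/\sigma_1^2$, the constants are
\begin{align*}
C_1&=\frac{\sigma_1^2}{r_1^2}\Lambda(t),\qquad C_2=\frac{b^2r_1^{2b-2}}2,\\
C_3&=b^2r_1^{2b-2}\Big(\log\frac{\sqrt{2\pi}\,\sigma_1}{br_1^{b}}-\Ein(t)\Big)+\frac{\sigma_1(t_1^2+t_2^2)}{2r_1^2}\Lambda'(t)+\kappa C_1,\\
C_4&=\sqrt2\,b^2r_1^{b-2}(1-2\nu)\,\mathcal I,\qquad C_5=\frac{b^2}{2r_1^2}\,\nu(1-\nu)+\kappa C_2 .
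\end{align*}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{ACC}, which has $\bigO(n^{2/5})$ in place of our last two terms. An error of order $\log n$ was suggested there on numerical grounds. To compare the constants for $t>0$, use
\[
\Lambda(t)=\frac{1-(1+t)e^{-t}}{t^2},\qquad \Lambda'(t)=\frac{e^{-t}-2\Lambda(t)}t,\qquad \Ein(t)=E_1(t)+\gamma_{\mathrm E}+\log t,
\]
where $E_1$ is the exponential integral and $\gamma_{\mathrm E}$ is Euler's constant. This gives
\begin{align*}
C_3={}&-b^2r_1^{2b-2}\Big(E_1(t)+\gamma_{\mathrm E}+\log\frac{br_1^{b}\,t}{\sigma_1\sqrt{2\pi}}\Big)\\
&+\frac{\sigma_1}{r_1^2t^3}\bigg\{\frac{t^2(t_1^2+t_2^2)}{2e^t}+\Big(2t_1t_2-\frac{b^2r_1^{2b}}{\sigma_1}t(t_1^2+t_2^2)\Big)\Big(1-\frac{1+t}{e^t}\Big)\bigg\}.
\end{align*}
The statement in the arXiv version of \cite{ACC} has $r_1^{2b}$ instead of $r_1^b$ inside the logarithm. That is a misprint: the value stated there for $t=0$, and the constant $\tilde C_3$ derived in \cite[Section 6.1]{ACC}, both agree with ours.
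\end{remark}

We turn to the semi-hard edge.

\begin{theorem}[Semi-hard edge, nearby points]\label{thm:semi}
Fix $\fs_1,\fs_2>0$, let $p=1$, and let
\begin{equation}\label{zw semi}
z=r_1\Big(1-\frac{\fs_1}{br_1^b\sqrt{2n}}\Big)e^{i\theta_1},\qquad w=r_1\Big(1-\frac{\fs_2}{br_1^b\sqrt{2n}}\Big)e^{i\theta_2}.
\end{equation}
Put $S_\ell=\fs_1^\ell+\fs_2^\ell$ and $\Omega(v)=H(v)e^{-S_1v-S_2/2}$. Then $K_n(z,w)=\hat C_1n+\hat C_2\sqrt n+\bigO(1)$ as $n\to\infty$, where
\begin{align*}
\hat C_1&=2b^2r_1^{2b-2}\int_\R\Omega(v)\,dv,\\
\hat C_2&=\sqrt2\,b^2r_1^{b-2}\int_\R\Omega(v)\Big\{v-\frac{S_1}3(v^2+1)+\frac{S_1}b-\frac{S_2}{2b}v+\frac{2b-3}{6b}S_3\Big\}dv .
\end{align*}
\end{theorem}

\begin{remark}
This is \cite[Theorem 3.5]{ACC}. In that paper, the terms $v-\frac{S_1}3(v^2+1)$ in the braces are replaced by $\frac{10v^2-2}3H(v)+5v-\frac{10}3v^3-2S_1v^2$. Since $\Omega'=(2H-2v-S_1)\Omega$, the two integrands differ by the derivative of $\frac13(5v^2-1)\Omega(v)$, so the integrals are equal.
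\end{remark}

The remaining results concern points at a macroscopic distance from each other.

\begin{definition}[\cite{ACC}]
For $r_1^2<|zw|<r_2^2$, the oscillatory Szeg\H{o} kernel is
\begin{equation}\label{szego}
\Sz(z,w;n)=\frac1{2\pi}\sum_{\ell\in\Z}\frac{(z\bar w)^\ell}{\sigma_1^{-1}r_1^{2(\ell+1-x)}+\sigma_2^{-1}r_2^{2(\ell+1-x)}} .
\end{equation}
For $p\neq1$, its regularized value on the inner circle is
\begin{equation}\label{szego reg}
\Sz(r_1e^{i\theta_1},r_1e^{i\theta_2};n)=\frac{\sigma_1}{2\pi r_1^{2(1-x)}}\bigg(\frac1{p-1}+\sum_{\ell\in\Z}p^\ell d(\ell+1-x)\bigg),
\end{equation}
where
\begin{equation}\label{d}
d(k)=\frac1{1+\frac{\sigma_1}{\sigma_2}\rho^{2k}}-\chi_{\{k\le0\}}=\bigO(\rho^{-2|k|}),\qquad k\in\R .
\end{equation}
\end{definition}

\begin{theorem}[Hard edge, opposite sides of the wall]\label{thm:across}
Fix $t_1,t_2\ge0$, and let
\[
z=r_1\Big(1-\frac{t_1}{\sigma_1n}\Big)e^{i\theta_1},\qquad w=r_2\Big(1+\frac{t_2}{\sigma_2n}\Big)e^{i\theta_2}.
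\]
As $n\to\infty$,
\[
K_n(z,w)=2\pi n\,\Sz(z,w;n)\,p^J(r_1r_2)^{-x}e^{-t_1-t_2}+\bigO(1).
\]
\end{theorem}

\begin{theorem}[Hard edge, distant points on the same side]\label{thm:hard far}
Let $z,w$ be as in \eqref{zw hard}, with $p\ne1$. As $n\to\infty$,
\[
K_n(z,w)=2\pi n\,\Sz(r_1e^{i\theta_1},r_1e^{i\theta_2};n)\,p^Jr_1^{-2x}e^{-t_1-t_2}+\bigO(1).
\]
\end{theorem}

\begin{theorem}[Semi-hard edge, distant points]\label{thm:semi far}
Let $z,w$ be as in \eqref{zw semi}, with $p\neq1$. Then $K_n(z,w)=\bigO(n^{-N})$ as $n\to\infty$, for every fixed $N$.
\end{theorem}

\begin{remark}
These three results are \cite[Theorems 3.11, 3.13 and 3.15]{ACC}, where the error terms are $\bigO((\log n)^2)$, $\bigO(\sqrt{n\log n})$ and $\bigO(1)$, respectively. The bound in Theorem \ref{thm:semi far} was conjectured in \cite[Remark 3.16]{ACC}.
\end{remark}

\textbf{Outline of the paper.} Section \ref{sec:hj} establishes the formula for $h_j$ on which everything rests, Proposition \ref{prop:T}. We deduce Theorem \ref{thm:across} in Section \ref{sec:across}, Theorems \ref{thm:hard} and \ref{thm:hard far} in Section \ref{sec:hard}, and Theorems \ref{thm:semi} and \ref{thm:semi far} in Section \ref{sec:semi}. These last three sections are independent of each other.

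\section{Asymptotics of $h_j$}\label{sec:hj}

For real $j$ we write $k=j-j_\star$, and we set
\[
\eps=\frac1{r_1^b\sqrt n},\qquad y_j=\frac\eps b(n\sigma_1+k)=\frac\eps b(j+\alpha)-\frac1\eps,\qquad Y=y_{j_\star}=\frac{\sigma_1\sqrt n}{br_1^b}.
\]
Let $T_j=r_1^{2(j+\alpha)}e^{-nr_1^{2b}}/h_j$ for $1\le j\le n$, and $T_j=0$ for all other integers. For nonzero $z,w\notin G$, formula \eqref{Kn} reads
\begin{equation}\label{Kpsi}
K_n(z,w)=\frac1{|zw|}\sum_{j\in\Z}p^{j-1}\psi_j(|z|)\psi_j(|w|)\,T_j,\qquad \psi_j(r)=\Big(\frac r{r_1}\Big)^{j+\alpha}e^{-\frac n2(r^{2b}-r_1^{2b})}.
\end{equation}
Note that $\psi_j(r)=(r/r_1)^k\psi_{j_\star}(r)$. By the definition of $\sigma_\star$, we have $\psi_{j_\star}(r_1)=\psi_{j_\star}(r_2)=1$.

For $1\le j\le n$, the number $1/T_j$ is the integral of $2\psi_j(r)^2/r$ over $(0,r_1)\cup(r_2,\infty)$. Substitute $r=r_1e^{-s/2}$ on the first interval and $r=r_2e^{s/2}$ on the second. With $\phi(s)=e^{-s}-1+s$, we get $1/T_j=A_j+\rho^{2k}B_j$, where
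\begin{equation}\label{AB}
A_j=\int_0^\infty e^{-(n\sigma_1+k)s-nr_1^{2b}\phi(bs)}ds,\qquad B_j=\int_0^\infty e^{-(n\sigma_2-k)s-nr_2^{2b}\phi(-bs)}ds .
\end{equation}
Rescaling $s$ gives $1/A_j=\frac b\eps\,g(y_j,\eps)$, where $g=1/Z$ and
\[
Z(y,\eps)=\int_0^\infty e^{-ys-q_\eps(s)}ds,\qquad q_\eps(s)=\frac{\phi(\eps s)}{\eps^2}=s^2\int_0^1(1-v)e^{-\eps sv}dv .
\]

Until Proposition \ref{prop:T}, we regard $y\in\R$ and $\eps\ge0$ as independent variables with $\eps y>-1$, so that $Z$ is finite. The last formula shows that for $s\ge0$, the function $q_\eps(s)$ decreases in $\eps$, and
\begin{equation}\label{q}
q_0(s)=\frac{s^2}2,\qquad \partial_\eps q_\eps(s)\big|_{\eps=0}=-\frac{s^3}6,\qquad |\partial_\eps^\ell q_\eps(s)|\le s^{\ell+2}.
\end{equation}
By dominated convergence, $Z$ is smooth in $\eps$ up to $\eps=0$ and may be differentiated under the integral sign. Let $g_\ell(y)=\frac1{\ell!}\partial_\eps^\ell g(y,0)$. Then
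\begin{equation}\label{g0}
0<g(y,\eps)\le g_0(y)=\frac{e^{-y^2/2}}{\int_y^\infty e^{-s^2/2}ds}=\sqrt2\,H\Big(\frac y{\sqrt2}\Big).
\end{equation}
The derivatives of $g$ are controlled by the moments
\[
\mu_a=\mu_a(y,\eps)=g(y,\eps)\int_0^\infty s^ae^{-ys-q_\eps(s)}ds,\qquad a=0,1,2,\dots
\]
We first record what we need about the Taylor coefficients.

\begin{lemma}\label{lem:coeff}
\emph{(a)} Each $g_\ell$, and each of its derivatives, is $\bigO(e^{-y^2/3})$ as $y\to-\infty$ and grows at most polynomially as $y\to+\infty$. Moreover,
\begin{equation}\label{g1}
g_1=\tfrac12yg_0-\tfrac16\big((y^2+2)g_0\big)' .
\end{equation}
\emph{(b)} As $y\to+\infty$, we have the following expansions, which may be differentiated term by term:
\[
g_0(y)=y+y^{-1}-2y^{-3}+\bigO(y^{-5}),\qquad g_1(y)=-y^{-2}+\bigO(y^{-4}).
\]
\emph{(c)} Let $R(y)=yg_0(y)-\chi_{\{y>0\}}(y^2+1)$. For $u>0$,
\[
\int_{-\infty}^u(g_0-y_+)\,dy=\log\big(\sqrt{2\pi}\,g_0(u)\big),\qquad \int_\R R\,dy=2\int_\R g_1\,dy=2\sqrt2\,\mathcal I .
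\]
\end{lemma}

\begin{proof}
(a) At $\eps=0$, integration by parts gives $\mu_1=g_0-y$ and $\mu_{a+1}=a\mu_{a-1}-y\mu_a$ for $a\ge1$. Each quotient $\partial_\eps^\ell Z/Z$ is a linear combination of these moments. Hence $g_\ell$ is $g_0$ times a polynomial in $y$ and $g_0$. Since $g_0'=g_0(g_0-y)$, its derivatives have the same form, and the bounds follow from \eqref{g0}. By \eqref{q}, $g_1=-\frac16g_0\mu_3$. As $\mu_3=(y^2+2)\mu_1-y$ and $g_0\mu_1=g_0'$, this is \eqref{g1}.

(b) Let $Z_0=Z(\cdot,0)$. By \eqref{watson}, $Z_0\sim y^{-1}-y^{-3}+3y^{-5}-\cdots$, and the derivatives of $Z_0$ have the differentiated expansions. Now use $g_0=1/Z_0$ and $g_1=\frac16g_0^2Z_0'''$.

(c) By \eqref{g0}, $g_0$ is the derivative of $-\log\int_y^\infty e^{-s^2/2}ds=\frac{y^2}2+\log g_0$, and this primitive tends to $-\log\sqrt{2\pi}$ at $-\infty$. This proves the first identity. The substitution $y=\sqrt2v$ gives $\int R=2\sqrt2\,\mathcal I$. Finally, by \eqref{g1},
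\[
\int_{-\infty}^u\big(g_1-\tfrac12R\big)dy=\tfrac16\big(u^3+3u-(u^2+2)g_0(u)\big),
\]
and the right-hand side tends to $0$ as $u\to+\infty$ by (b).
\end{proof}

The next lemma is the key estimate. Define the integrable weight
\[
W(y)=(1+y)^{-2}\quad(y\ge0),\qquad W(y)=e^{-y^2/4}\quad(y\le0).
\]

\begin{lemma}\label{lem:taylor}
Fix $m\ge1$. Uniformly for $0\le\eps\le\frac14$ and $\eps y\ge-\frac12$,
\[
g(y,\eps)=\sum_{\ell=0}^{m-1}\eps^\ell g_\ell(y)+\bigO\big(\eps^mW(y)\big).
\]
\end{lemma}

\begin{proof}
The hypotheses persist when $\eps$ is decreased. By Taylor's formula, it therefore suffices to show that $\partial_\eps^mg=\bigO(W)$. Now $\partial_\eps^mg$ is $g$ times a polynomial, without constant term, in the quotients $\partial_\eps^\ell Z/Z$ with $1\le\ell\le m$. By \eqref{q}, these quotients are $\bigO(\mu_3+\dots+\mu_{3m})$.

To bound the moments, suppose that $s_0\ge0$ and that $y+q_\eps'(s)\ge\lambda>0$ for $s\ge s_0$. Let $M_a=g\int_{s_0}^\infty(s-s_0)^ae^{-ys-q_\eps}ds$. Then $M_0\le1$, and for $a\ge1$,
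\[
\lambda M_a\le g\int_{s_0}^\infty(s-s_0)^a(y+q_\eps')e^{-ys-q_\eps}ds=aM_{a-1}.
\]
Hence $\mu_a\le2^a(s_0^a+a!\,\lambda^{-a})$. Note that $q_\eps'(s)=(1-e^{-\eps s})/\eps$ is increasing and is at least $s/(1+\eps s)$.

If $y\ge1$, take $s_0=0$ and $\lambda=y$. Then $\mu_a=\bigO(y^{-3})$ for each $a\ge3$. Since $g\le g_0=\bigO(y)$, we get $\partial_\eps^mg=\bigO(y^{-2})$.

If $y\le1$, take $s_0=4(1+|y|)$. Then $\eps s_0\le3$, so $q_\eps'(s_0)\ge1+|y|$ and we may take $\lambda=1$. Thus the moments grow at most polynomially in $|y|$, while $g\le g_0=\bigO(e^{-y^2/2})$.
\end{proof}

\begin{proposition}\label{prop:T}
Fix $m\ge1$. As $n\to\infty$, uniformly for all $j\in\Z$,
\begin{equation}\label{T}
T_j=\chi_{\{k\le0\}}\,\frac b\eps\bigg\{\sum_{\ell=0}^{m-1}\eps^\ell g_\ell(y_j)+\bigO\big(\eps^mW(y_j)\big)\bigg\}+n\sigma_1d(k)+\bigO\big((1+|k|)\rho^{-2|k|}\big).
\end{equation}
\end{proposition}

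\begin{proof}
Write $T_j=\chi_{\{k\le0\}}\frac b\eps\gamma_j+D_j$, where $\gamma_j=g(y_j,\eps)$ for $j\ge1$ and $\gamma_j=0$ for $j\le0$.

We claim that $\gamma_j$ equals the expression in braces. If $\eps y_j\ge-\frac12$, then $j\ge1$ and this is Lemma \ref{lem:taylor}. Otherwise, by \eqref{g0} and Lemma \ref{lem:coeff}(a), $\gamma_j$ and the $g_\ell(y_j)$ are all $\bigO(e^{-y_j^2/3})=\bigO(\eps^mW(y_j))$, so the claim holds again.

It remains to treat $D_j$. It vanishes unless $1\le j\le n$, in which case
\begin{equation}\label{D}
D_j=\frac1{A_j+\rho^{2k}B_j}\quad(k>0),\qquad D_j=-\frac{\rho^{2k}B_j}{A_j(A_j+\rho^{2k}B_j)}\quad(k\le0).
\end{equation}
Let $c=\frac12\min\{\sigma_1,\sigma_2\}$, and suppose first that $|k|\le cn$, which implies $1\le j\le n$. In \eqref{AB}, use $0\le\phi(\pm s)\le s^2e^s$ and $1-v\le e^{-v}\le1$ for $s,v\ge0$. This gives
\begin{equation}\label{ABest}
A_j=\frac1{n\sigma_1+k}+\bigO(n^{-2}),\qquad B_j=\frac1{n\sigma_2-k}+\bigO(n^{-2}),
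\end{equation}
also for non-integer $j$. So $n\sigma_1A_j$, $n\sigma_2B_j$ and their reciprocals are $1+\bigO(\frac{1+|k|}n)$. Up to sign, \eqref{D} is formed from sums, products and quotients of positive terms. Hence $D_j=n\sigma_1d(k)\big(1+\bigO(\frac{1+|k|}n)\big)$, as required.

Suppose now that $|k|>cn$. As $j$ grows, $A_j$ decreases and $B_j$ increases. So $|D_j|\le\rho^{-2k}/B_{j_\star}$ for $k>0$, and $|D_j|\le\rho^{2k}B_{j_\star}/A_{j_\star}^2$ for $k\le0$. By \eqref{ABest} and \eqref{d}, both $D_j$ and $n\sigma_1d(k)$ are then $\bigO(n\rho^{-2|k|})=\bigO(|k|\rho^{-2|k|})$.
\end{proof}

When $|z|,|w|\le r_1$, we use \eqref{Kpsi} in the following form. Write $|z|=r_1e^{-\eps\xi_1/(2b)}$ and $|w|=r_1e^{-\eps\xi_2/(2b)}$. Then $\psi_j(|z|)^2=e^{-y_j\xi_1-q_\eps(\xi_1)}$, and likewise for $w$, so that
\begin{equation}\label{KP}
K_n(z,w)=P\sum_{j\in\Z}p^{j-1}e^{-\eta y_j}T_j,\qquad \eta=\frac{\xi_1+\xi_2}2,\qquad P=\frac{e^{-\frac12(q_\eps(\xi_1)+q_\eps(\xi_2))}}{|zw|}.
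\end{equation}
The points $y_j=Y+\eps k/b$ have spacing $\eps/b$. Hence, for bounded $\eta\ge0$,
\begin{equation}\label{sumW}
\sum_{j\in\Z}e^{-\eta y_j}W(y_j)=\bigO(\eps^{-1}),\qquad e^{-\eta y_j}=e^{-\eta Y}\Big(1+\bigO\big(\eta\eps|k|\rho^{|k|}\big)\Big).
\end{equation}

\section{Proof of Theorem \ref{thm:across}}\label{sec:across}

By Lemma \ref{lem:coeff}, $g_0'$ is bounded and $g_0(Y)=Y+\bigO(\eps)$. Therefore $\frac b\eps g_0(y_j)=n\sigma_1+\bigO(1+|k|)$, and \eqref{T} with $m=1$ becomes
\[
T_j=\frac n{\sigma_1^{-1}+\sigma_2^{-1}\rho^{2k}}+\bigO\big((1+|k|)\min\{1,\rho^{-2k}\}\big).
\]
We insert this in \eqref{Kpsi}, written as
\[
K_n(z,w)=\frac{\psi_{j_\star}(|z|)\psi_{j_\star}(|w|)}{|zw|}\sum_{j\in\Z}p^{j-1}\Big(\frac{|zw|}{r_1^2}\Big)^kT_j .
\]
Since $|zw|/r_1^2\to\rho$, the error terms contribute $\bigO(1)$ to the sum. With $j=J+1+\ell$, so that $k=\ell+1-x$, the main terms contribute $2\pi n\,p^J|zw|^{1-x}\Sz(z,w;n)$, which is $\bigO(n)$. Finally, $r(\log\psi_{j_\star})'(r)=n(\sigma_\star-br^{2b})$ equals $n\sigma_1$ at $r_1$ and $-n\sigma_2$ at $r_2$. Hence
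\[
\psi_{j_\star}(|z|)\psi_{j_\star}(|w|)\,|zw|^{-x}=e^{-t_1-t_2}(r_1r_2)^{-x}+\bigO(n^{-1}),
\]
and the theorem follows. \qed

\section{Proofs of Theorems \ref{thm:hard} and \ref{thm:hard far}}\label{sec:hard}

Let $z,w$ be as in \eqref{zw hard}, and let $t,\nu,\kappa$ be as in Theorem \ref{thm:hard}. Here $\xi_\ell=-\frac{2b}\eps\log(1-\frac{t_\ell}{\sigma_1n})=\bigO(\eps)$, so $q_\eps(\xi_\ell)=\frac12\xi_\ell^2+\bigO(n^{-2})$. It follows that
\begin{equation}\label{hard par}
\eta Y=t+\frac{t_1^2+t_2^2}{2\sigma_1n}+\bigO(n^{-2}),\qquad \eta=\nu\eps+\bigO(\eps^3),\qquad P=\frac1{r_1^2}\Big(1+\frac\kappa n+\bigO(n^{-2})\Big).
\end{equation}
For real $y$ and $j$, define
\[
f(y)=e^{-\eta y}\big(g_0(y)+\eps g_1(y)\big),\qquad F(j)=\frac b\eps f(y_j).
\]

\begin{lemma}\label{lem:hard}
As $n\to\infty$,
\begin{equation}\label{Khard}
\frac{K_n(z,w)}P=\sum_{j\le J}p^{j-1}F(j)+n\sigma_1e^{-t}p^J\sum_{\ell\in\Z}p^\ell d(\ell+1-x)+\bigO(1).
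\end{equation}
Moreover,
\begin{equation}\label{Fest}
F(j_\star)=n\sigma_1e^{-t}+\bigO(1),\qquad \sup_{j\le j_\star+1}|F'(j)|\le\int_{-\infty}^{j_\star+1}|F''(j)|\,dj=\bigO(1).
\end{equation}
\end{lemma}

\begin{proof}
To get \eqref{Khard}, insert \eqref{T} with $m=2$ in \eqref{KP}. Then use \eqref{sumW}, with $\eta\eps=\bigO(n^{-1})$ and $e^{-\eta Y}=e^{-t}+\bigO(n^{-1})$.

The value of $F(j_\star)$ follows from Lemma \ref{lem:coeff}(b). The inequality in \eqref{Fest} holds because $F'$ vanishes at $-\infty$, and the integral equals $\int_{-\infty}^{Y+\eps/b}|f''|\,dy$. With $h=g_0+\eps g_1$, we have $f''=e^{-\eta y}(h''-2\eta h'+\eta^2h)$. By Lemma \ref{lem:coeff}, this is $\bigO(W)$ for $y\le0$ and $\bigO(W+\eps)$ for $0\le y\le Y+\eps/b$. Since $\eps Y$ is constant, the integral is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

Let $p=1$. The midpoint rule, $|F(j)-\int_{j-1/2}^{j+1/2}F|\le\frac18\int_{j-1/2}^{j+1/2}|F''|$, and \eqref{Fest} give
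\begin{equation}\label{mid}
\sum_{j\le J}F(j)=\int_{-\infty}^{J+\frac12}F(j)\,dj+\bigO(1)=\frac{b^2}{\eps^2}\int_{-\infty}^Yf(y)\,dy+\Big(\frac12-x\Big)n\sigma_1e^{-t}+\bigO(1).
\end{equation}
Two computations remain: the integral, and the terms that depend on $x$.

\begin{lemma}\label{lem:int}
As $n\to\infty$,
\[
\int_{-\infty}^Yf\,dy=Y^2\Lambda(\eta Y)+\log(\sqrt{2\pi}\,Y)-\Ein(t)+\sqrt2(1-2\nu)\mathcal I\,\eps+\nu(1-\nu)\eps^2\log Y+\bigO(\eps^2).
\]
\end{lemma}

\begin{proof}
Since $y(g_0-y_+)=\chi_{\{y>0\}}+R$, we have the identity
\[
f=y_+e^{-\eta y}+(g_0-y_+)+\chi_{\{y>0\}}\frac{e^{-\eta y}-1}y+\bigg[\frac{e^{-\eta y}-1}yR+\eps e^{-\eta y}g_1\bigg].
\]
By Lemma \ref{lem:coeff}(c), the integrals of the first three terms over $(-\infty,Y]$ are exactly
\[
Y^2\Lambda(\eta Y),\qquad \log\big(\sqrt{2\pi}\,g_0(Y)\big),\qquad -\Ein(\eta Y).
\]
Here $\log g_0(Y)=\log Y+\bigO(\eps^2)$ and $\Ein(\eta Y)=\Ein(t)+\bigO(\eps^2)$. Since $R$ and $g_1$ are $\bigO(W)$, expanding the exponential shows that the bracket equals
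\[
(\eps g_1-\eta R)+y\big(\tfrac12\eta^2R-\eps\eta g_1\big)+\bigO\big(\eps^3y^2W(y)\max\{1,e^{-\eta y}\}\big).
\]
The error integrates to $\bigO(\eps^3Y)=\bigO(\eps^2)$. By Lemma \ref{lem:coeff}(c), the first term integrates to $\sqrt2(\eps-2\eta)\mathcal I+\bigO(\eps/Y)$. At $+\infty$ we have $R=-2y^{-2}+\bigO(y^{-4})$ and $g_1=-y^{-2}+\bigO(y^{-4})$, so the second term integrates to $(\eps\eta-\eta^2)\log Y+\bigO(\eps^2)$. Now substitute $\eta=\nu\eps+\bigO(\eps^3)$.
\end{proof}

The next identity is used in \cite{ACC}, where it is deduced from \cite{Ch}. We include a proof.

\begin{lemma}\label{lem:theta}
We have $\frac12-x+\sum_{\ell\in\Z}d(\ell-x)=\mathcal F_n$. In particular, $\mathcal F_n$ is bounded.
\end{lemma}

\begin{proof}
Let $L=\log\rho$. By \eqref{poisson} applied to a Gaussian, and then by \eqref{triple},
\[
\sqrt{\frac\pi L}\,e^{Lv^2}\theta\Big(v;\frac{\pi i}L\Big)=\sum_{\ell\in\Z}\rho^{-\ell^2+2\ell v}=\prod_{\ell\ge1}(1-\rho^{-2\ell})(1+\rho^{1-2\ell+2v})(1+\rho^{1-2\ell-2v}).
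\]
Take the logarithmic derivative in $v$ and divide by $2L$. After replacing $\ell$ by $1-\ell$ in the terms that come from the last factor, we obtain
\[
v+\frac1{2L}(\log\theta)'\Big(v;\frac{\pi i}L\Big)=\sum_{\ell\in\Z}\Big(\frac1{1+\rho^{2\ell-1-2v}}-\chi_{\{\ell\le0\}}\Big).
\]
For $v=x-\frac12+\frac1{2L}\log\frac{\sigma_2}{\sigma_1}$, the summand is $d(\ell-x)$. The claim follows because $\theta$ has period $1$.
\end{proof}

We combine \eqref{Khard} and \eqref{mid} with these two lemmas. Using $bY/\eps=n\sigma_1$ and the expansion of $\eta Y$ in \eqref{hard par}, we find
\begin{align*}
\frac{K_n(z,w)}P={}&\sigma_1^2\Lambda(t)\,n^2+\frac{b^2r_1^{2b}}2\,n\log n\\
&+\bigg\{b^2r_1^{2b}\Big(\log\frac{\sqrt{2\pi}\,\sigma_1}{br_1^b}-\Ein(t)\Big)+\frac{\sigma_1(t_1^2+t_2^2)}2\Lambda'(t)+\sigma_1e^{-t}\mathcal F_n\bigg\}n\\
&+\sqrt2\,b^2r_1^b(1-2\nu)\mathcal I\sqrt n+\frac{b^2}2\nu(1-\nu)\log n+\bigO(1).
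\end{align*}
Multiplication by $P=r_1^{-2}(1+\kappa/n+\bigO(n^{-2}))$ gives Theorem \ref{thm:hard}. \qed

\subsection{Proof of Theorem \ref{thm:hard far}}

Let $p\ne1$ and $\nabla F(j)=F(j)-F(j-1)$. Two summations by parts give
\[
\sum_{j\le J}p^{j-1}F(j)=\frac{p^JF(J)}{p-1}-\frac1{(p-1)^2}\bigg(p^J\nabla F(J)-\sum_{j\le J}p^{j-1}\nabla^2F(j)\bigg).
\]
Since $|\nabla^2F(j)|\le\int_{j-2}^j|F''|$, it follows from \eqref{Fest} that the right-hand side is $n\sigma_1e^{-t}p^J/(p-1)+\bigO(1)$. Insert this in \eqref{Khard}, use $P=r_1^{-2}+\bigO(n^{-1})$, and compare with \eqref{szego reg}. \qed

\section{Proofs of Theorems \ref{thm:semi} and \ref{thm:semi far}}\label{sec:semi}

Let $z,w$ be as in \eqref{zw semi}. Now $\xi_\ell=\sqrt2\,\fs_\ell+\frac{\eps}{2b}\fs_\ell^2+\bigO(\eps^2)$ and $q_\eps(\xi_\ell)=\frac12\xi_\ell^2-\frac\eps6\xi_\ell^3+\bigO(\eps^2)$. Thus
\begin{equation}\label{semi par}
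\begin{aligned}
\sqrt2\,\eta&=S_1+\frac\eps{\sqrt2}\frac{S_2}{2b}+\bigO(\eps^2),\\
P&=\frac{e^{-S_2/2}}{r_1^2}\bigg(1+\frac\eps{\sqrt2}\Big(\frac{S_1}b+\frac{2b-3}{6b}S_3\Big)+\bigO(\eps^2)\bigg).
\end{aligned}
\end{equation}
In particular, $\eta$ stays in a compact subset of $(0,\infty)$.

\begin{lemma}\label{lem:semi}
Fix $m\ge1$ and let $f_m(y)=e^{-\eta y}\sum_{\ell=0}^{m-1}\eps^\ell g_\ell(y)$. As $n\to\infty$,
\[
K_n(z,w)=\chi_{\{p=1\}}\,\frac{b^2P}{\eps^2}\int_\R f_m(y)\,dy+\bigO(\eps^{m-2}).
\]
\end{lemma}

\begin{proof}
Insert \eqref{T} in \eqref{KP}. By \eqref{sumW}, the last two terms of \eqref{T} contribute $\bigO(ne^{-\eta Y})$, and the remainder inside the braces contributes $\bigO(\eps^{m-2})$. By Lemma \ref{lem:coeff}(a), dropping the restriction $k\le0$ costs $\bigO(ne^{-\eta Y/2})$. Since $\eta Y\asymp\sqrt n$, we obtain
\[
K_n(z,w)=\frac{bP}\eps\sum_{j\in\Z}p^{j-1}f_m(y_j)+\bigO(\eps^{m-2}).
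\]
By Lemma \ref{lem:coeff}(a) again, $f_m$ is a Schwartz function whose seminorms are bounded in $n$. Hence $\hat f_m(\omega)=\bigO(|\omega|^{-m-1})$, uniformly in $n$. Apply \eqref{poisson} with $\delta=\eps/b$ and $\vartheta=\theta_1-\theta_2$. The frequency zero occurs exactly when $p=1$, and the other frequencies contribute $\bigO(\eps^m)$ to the sum over $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:semi}}

Take $p=1$ and $m=2$ in Lemma \ref{lem:semi}. By \eqref{g1} and an integration by parts,
\begin{align*}
\int_\R f_2\,dy&=\int_\R e^{-\eta y}g_0(y)\Big\{1+\eps\Big(\frac y2-\frac\eta6(y^2+2)\Big)\Big\}dy\\
&=2\int_\R H(v)e^{-S_1v}\Big\{1+\frac\eps{\sqrt2}\Big(v-\frac{S_1}3(v^2+1)-\frac{S_2}{2b}v\Big)\Big\}dv+\bigO(\eps^2).
\end{align*}
In the second step we put $y=\sqrt2v$ and expanded $\eta$ by \eqref{semi par}. This is allowed because the integrals are smooth functions of $\eta>0$. Multiplying by $b^2P/\eps^2$, with $P$ as in \eqref{semi par}, gives $\hat C_1n+\hat C_2\sqrt n+\bigO(1)$. \qed

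\subsection{Proof of Theorem \ref{thm:semi far}}

For $p\ne1$, Lemma \ref{lem:semi} says that $K_n(z,w)=\bigO(n^{1-m/2})$, and $m$ is arbitrary. \qed

\appendix
\section{Three classical formulas}\label{app}

The following can be found in \cite[Sections 2.3, 1.8 and 20.5]{NIST}, respectively.

\medskip\noindent\emph{Watson's lemma}, in the only case we need. For each integer $a\ge0$,
\begin{equation}\label{watson}
\int_0^\infty s^ae^{-ys-s^2/2}ds\sim\sum_{\ell\ge0}\frac{(-1)^\ell(a+2\ell)!}{2^\ell\,\ell!}\,y^{-a-2\ell-1},\qquad y\to+\infty .
\end{equation}

\noindent\emph{Poisson's summation formula.} Let $f$ be a Schwartz function and $\hat f(\omega)=\int_\R f(y)e^{-i\omega y}dy$. For $\delta>0$ and $u,\vartheta\in\R$,
\begin{equation}\label{poisson}
\sum_{j\in\Z}e^{ij\vartheta}f(u+j\delta)=\frac1\delta\sum_{\ell\in\Z}e^{iu\omega_\ell}\hat f(\omega_\ell),\qquad \omega_\ell=\frac{2\pi\ell-\vartheta}\delta .
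\end{equation}

\noindent\emph{Jacobi's triple product.} For $|q|<1$ and $\zeta\ne0$,
\begin{equation}\label{triple}
\sum_{\ell\in\Z}q^{\ell^2}\zeta^\ell=\prod_{\ell\ge1}(1-q^{2\ell})(1+q^{2\ell-1}\zeta)(1+q^{2\ell-1}\zeta^{-1}).
\end{equation}

\end{document}
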